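\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Analytic discs and the Bergman metric]{Analytic discs and the boundary
behavior of the Bergman kernel and metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Bergman metric of a smooth bounded pseudoconvex domain in $\C^2$ blows up in
all directions at a boundary point if and only if no analytic disc in the
boundary passes through that point. This is false in higher dimensions. In every
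dimension, the Bergman kernel has minimal growth exactly at the points that lie
on a complex hypersurface in the boundary.
\end{abstract}
\maketitle

A basic question about the Bergman metric of a smooth bounded pseudoconvex domain
is at which boundary points it tends to infinity in every direction. Diederich
\cite{Di} showed that it does so at strongly pseudoconvex points, building on
H\"ormander's localization of the Bergman kernel at peak points \cite{Ho}. Catlin
\cite{Ca} found its exact size at points of finite type in $\C^2$. Beyond finite
type, blow-up was proved by Diederich and Herbort \cite{DH} on regular domains,
and by Chen \cite{Ch} and Herbort \cite{He} at points with suitable
plurisubharmonic peak functions. On convex domains \cite{NP}, and more generally
on domains with bounded intrinsic geometry \cite{Zi}, analytic discs in the
boundary are the only obstruction. As far as we know, it has remained open
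whether they are the only obstruction in general, even in $\C^2$. The difficulty
is that a smooth pseudoconvex boundary in $\C^2$ without discs may lack
plurisubharmonic peak functions (Sibony \cite{Si}), and the $\dbar$-Neumann
operator of the domain may fail to be compact (Matheos, see \cite{FS}).

In this paper we settle the question in all dimensions: the answer is yes in
$\C^2$ and no in $\C^n$ for $n\geq3$. We also determine where the
Ohsawa-Takegoshi lower bound for the Bergman kernel is sharp.

We first fix some notation. For a bounded open set $\Om\subset\C^n$ let
$A^2(\Om)$ be its Bergman space, $K_\Om(\cdot,\cdot)$ its Bergman kernel, and
$d(q)$ the distance from $q$ to $b\Om$. We write $K_\Om(q)=K_\Om(q,q)$ and
$k_q=K_\Om(\cdot,q)/\sqrt{K_\Om(q)}$. The Bergman metric and the Berezin
transform of $\phi\in C(\overline\Om)$ are
\[B_\Om(q;X)=\frac{\sup\{|XF(q)|:F\in A^2(\Om),\ F(q)=0,\ \|F\|\leq1\}}
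{\sqrt{K_\Om(q)}},\qquad \widetilde\phi(q)=\int_\Om\phi|k_q|^2.\]
Our main result is the following.

\begin{theorem}\label{ThmMain}
Let $\Om$ be a smooth bounded pseudoconvex domain in $\C^2$ and $p\in b\Om$. The
following are equivalent, all limits being taken as $q\to p$ in $\Om$.
\begin{itemize}
\item[i.] There is no nonconstant holomorphic map $f:\mathbb D\to b\Om$ with
$f(0)=p$.
\item[ii.] $K_{\Om\cap U}(q)/K_\Om(q)\to1$ for every open neighborhood $U$ of $p$.
\item[iii.] $\widetilde\phi(q)\to\phi(p)$ for every $\phi\in C(\overline\Om)$.
\item[iv.] $\inf_{|X|=1}B_\Om(q;X)\to\infty$.
\item[v.] $d(q)^2K_\Om(q)\to\infty$.
\end{itemize}
\end{theorem}

Our starting point is the idea behind the Axler-Zheng type theorem of
\v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CS13}: the measures $|k_q|^2dV$
concentrate at strongly pseudoconvex points, and these points, being dense, govern
the rest of the boundary. In $\C^2$ a point that lies on no disc is a limit of
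strongly pseudoconvex points, and we obtain iv.\ by showing that $|k_q|^2dV$
concentrates there too. In \cite{CS13} the passage to limit points comes from the
continuity of a symbol. No such continuity is available here, and most of the work
goes into replacing it. The nearby strongly pseudoconvex points lift small attached
discs off the boundary. Any positive lift, however small, produces a bounded
holomorphic function \emph{outside} the domain. We play this function against a
Beurling transform associated with $k_q$.

\begin{remark}
The argument was suggested by the work of Christ and Fu \cite{CF} on the
Aharonov-Bohm effect in Hartogs domains. There, small strongly pseudoconvex
islands can go unnoticed by exceptional Fourier modes, which destroys compactness.
A reproducing kernel mixes many modes and should therefore notice them.
\end{remark}

Arazy and Engli\v{s} \cite{AE} proved iii.\ on strongly pseudoconvex domains, and
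results like the next one were obtained for convex domains in \cite{CS21}.

\begin{corollary}\label{Cor}
Let $\Om$ be a smooth bounded pseudoconvex domain in $\C^2$. If $b\Om$ contains no
analytic disc, then $\widetilde\phi$ extends continuously to $\overline\Om$ for
every $\phi\in C(\overline\Om)$. The converse holds if the strongly pseudoconvex
points are dense in $b\Om$.
\end{corollary}

The Ohsawa-Takegoshi theorem \cite{OT} gives $K_\Om\geq c\,d^{-2}$ on every smooth
bounded pseudoconvex domain (see also \cite{Fu}). The equivalence of i.\ and v.\
has the following form in any dimension.

\begin{theorem}\label{ThmKernel}
Let $\Om$ be a smooth bounded pseudoconvex domain in $\C^n$, $n\geq2$, and
$p\in b\Om$. Then $\liminf_{q\to p}d(q)^2K_\Om(q)<\infty$ if and only if $b\Om$
contains a complex manifold of dimension $n-1$ through $p$.
\end{theorem}

The rest of Theorem \ref{ThmMain} is special to dimension two.

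\begin{theorem}\label{ThmExample}
For every $n\geq3$ there is a smooth bounded pseudoconvex domain in $\C^n$ whose
boundary contains no analytic disc, and a boundary point at which ii., iii., and
iv.\ all fail.
\end{theorem}

\begin{remark}
In $\C^3$ a disc need not be an obstruction either. Wang, Yuan, and Zhang
\cite{WYZ} recently constructed a smooth bounded pseudoconvex domain with a disc
in the boundary and compact $\dbar$-Neumann operator. On it the Hankel operator
with symbol $\bar z_l$ is compact and sends $k_q$ to $(\bar z_l-\bar q_l)k_q$.
Since $k_q\to0$ weakly at the boundary, iii.\ and iv.\ hold at every boundary point.
\end{remark}

\section*{Proofs}

We will use the following three theorems, in which $G$ is a pseudoconvex open set.
\begin{itemize}
\item[(H)] \cite{Ho} If $G$ is bounded, $\Phi$ is plurisubharmonic, and $\omega$
is a $\dbar$-closed $(0,1)$-form, then $\dbar v=\omega$ has a solution with
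$\int_G|v|^2e^{-\Phi}\leq C\int_G|\omega|^2e^{-\Phi}$, provided the right side is
finite. Here $C$ depends only on the diameter of $G$.
\item[(OT)] \cite{OT} If $G\subset\{|z_1|<s\}$ is bounded, then every
$F_0\in A^2(G\cap\{z_1=0\})$ has an extension $F\in A^2(G)$ with
$\|F\|\leq Cs\|F_0\|$, where $C$ is absolute.
\item[(B)] \cite{Be} If $G\subset\C\times\C^n$ has bounded fibers $G_\lambda$
that all contain $q$, then $\log K_{G_\lambda}(q)$ is subharmonic in $\lambda$.
\end{itemize}

We begin with a class of model domains in $\C^2$, with coordinates $(z,w)$. Let
$\tau$ and $r_0$ be sufficiently small absolute constants. Call a smooth real
function $\psi(z,t)$ on $\{|z|\leq3,|t|\leq3\}\subset\C\times\mathbb R$
\emph{admissible} if $\psi(0)=0$, $d\psi(0)=0$, $\|\psi\|_{C^4}\leq\tau$, and the
complex Hessian of
\[\rho(z,w)=\psi(z,\Re w)-\Im w\]
is nonnegative on $\ker\partial\rho$. Fix a smooth convex function $\chi$ with
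$\chi=0$ on $(-\infty,1]$ and $\chi(4)=3$. With $\mathbb B_R$ the ball of radius
$R$ about $0$, put
\[\hat\rho=\rho+\chi(|z|^2+|w|^2),\qquad D=\{\hat\rho<0\}\cap\mathbb B_3,
\qquad D(s)=D\cap\{|z|<s\}.\]
Then $\{\rho<0\}\cap\mathbb B_1\subset D\subset\{\rho<0\}\cap\mathbb B_2$.
Constants $C,c>0$ in statements about $D$ are absolute unless indicated otherwise.

For $|z|\leq1/2$ the convex function $\hat\rho-\psi$ equals $-1/2$ at $(z,i/2)$.
So at $x\in bD$ the derivative of $\hat\rho$ along $x-(z,i/2)$ is at least
$1/2-C\tau\geq1/4$. Hence $D$ is a smooth domain, and the slices
$D_z=\{w:(z,w)\in D\}$, $|z|\leq1/2$, are smooth, uniformly Lipschitz, and strictly
star-shaped about $i/2$. If $Y$ is a unit vector with $\partial\hat\rho(Y)=0$, then
$|\partial\rho(Y)|\leq C\chi'$, so the complex Hessian of $\hat\rho$ at $Y$ is at
least $\chi'-C\tau\chi'\geq0$. Thus $D$ is pseudoconvex.

Let $q=(0,i\delta)$ with $\delta>0$ small. Extending $(w+i\delta)^{-2}$ from $D_0$
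by (OT) gives
\begin{equation}\label{EqOT}
K_{D(s)}(q)\geq c\,s^{-2}\delta^{-2},\qquad 0<s\leq2.
\end{equation}
Theorems \ref{ThmMain} and \ref{ThmKernel} rest on the following dichotomy.

\begin{proposition}\label{Prop}
For every $\kappa>0$ there is $s_\kappa>0$ with the following property. Let
$0<s<s_\kappa$, let $\delta>0$ be smaller than a constant depending only on $s$,
and let $q=(0,i\delta)$. Then for every admissible $\psi$ at least one of the
following holds.
\begin{itemize}
\item[(a)] $K_{D(s)}(q)\leq s^{-\kappa}K_D(q)$.
\item[(b)] $D\cap\mathbb B_1$ contains the graph of a holomorphic function
$\gamma$ on $\{|z|<s/2\}$ with $|\gamma(0)|\leq2\delta^{1/4}$.
\end{itemize}
\end{proposition}

Its proof takes place on the exterior slices $\C\setminus D_z$ and needs three
lemmas. Multiplying $-\hat\rho_z/\hat\rho_w$ by a cutoff, we obtain a smooth
function $a(z,w)$, $|z|\leq1/2$, supported in $|w|<3$, with $\|a\|_{C^2}\leq C$,
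such that
\[L=\partial_z+a\,\partial_w\quad\text{satisfies}\quad L\hat\rho=0
\text{ on }bD\text{ and on }\{|w|\leq1/2\}.\]
Call $V$ \emph{regular} over $\{|z|\leq r\}$ if it is smooth near
$\{(z,w):|z|\leq r,\ w\notin D_z\}$ and holomorphic in $w$, and if $V$ and its
derivatives are $O(|w|^{-2})$ as $w\to\infty$. Put
\[\langle U,V\rangle_z=\int_{\C\setminus D_z}U\overline V\,dA(w),\qquad
[U,V]_r=\frac1{2\pi}\int_0^{2\pi}\langle U,V\rangle_{re^{i\theta}}\,d\theta,\]
and denote the corresponding norms by $\|\cdot\|_z$ and $\|\cdot\|_{(r)}$. For
regular $V$ define
\[\nabla V=V_z+(aV)_w,\quad AV=z\nabla V-\bar zV_{\bar z},\quad
H_V(r)=\|V\|_{(r)}^2,\quad I_V(r)=\Re[AV,V]_r.\]
Finally, let $T=izL-i\bar z\overline L$. This real vector field is tangent to
$\Sigma_r=\{(z,w):|z|=r,\ w\notin D_z\}$ and to its boundary.

\begin{lemma}\label{LemCalc}
Let $0<r\leq r_0$ and let $V$ be regular over $\{|z|\leq r\}$. Then
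\begin{align}
rH_V'(r)&=2I_V(r)+4\Re[V,\bar zV_{\bar z}]_r,\label{EqH}\\
rI_V'(r)&\geq2\|AV\|_{(r)}^2+4\Re[AV,\bar zV_{\bar z}]_r-Cr^2H_V(r),\label{EqI}\\
I_V(r)&\geq-C\int_{|z|<r}\|V_{\bar z}\|_z^2\,dA(z)-Cr^2H_V(r).\label{EqNoPole}
\end{align}
Moreover, for every real $g\in C^1(\Sigma_r)$ with bounded support,
\begin{equation}\label{EqInv}
[(Tg)V,V]_r=2\Im[gAV,V]_r.
\end{equation}
\end{lemma}

\begin{proof}
Since $L$ is tangent to $bD$, the transport formula for integrals over
$\C\setminus D_z$ reads $\partial_z\int f=\int(f_z+(af)_w)$. This formula and its
conjugate give, for smooth $U=O(|w|^{-2})$,
\begin{equation}\label{EqLeib}
\partial_z\langle U,V\rangle=\langle\nabla U,V\rangle+\langle U,V_{\bar z}\rangle,
\qquad
\partial_{\bar z}\langle U,V\rangle=\langle\overline LU,V\rangle
+\langle U,\nabla V\rangle.
\end{equation}
Taking $U=V$ yields \eqref{EqH}. In the same way
$\partial_\theta\langle gV,V\rangle=\langle(Tg)V,V\rangle-2\Im\langle gAV,V\rangle$
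on $z=re^{i\theta}$, which yields \eqref{EqInv}.

As $V$ is holomorphic in $w$, we have
$\overline L\nabla V=\nabla V_{\bar z}+(\overline La)V_w+(\overline La_w)V$.
Integration by parts gives
\[\langle(\overline La)V_w,V\rangle_z
=-\int_{bD_z}\frac{(\overline La)\hat\rho_w}{2|\hat\rho_w|}|V|^2|dw|
-\int_{\C\setminus D_z}(\overline La)_w|V|^2dA.\]
Expanding $\overline LL\hat\rho=0$ on $bD$ shows that $-(\overline La)\hat\rho_w$
is the Levi form of $\hat\rho$ at $L$. So the boundary term is nonnegative, and
\eqref{EqLeib} implies
\begin{equation}\label{EqCurv}
\Re\big(\partial_{\bar z}\langle\nabla V,V\rangle
-\partial_z\langle V_{\bar z},V\rangle\big)
\geq\|\nabla V\|_z^2-\|V_{\bar z}\|_z^2-C\|V\|_z^2.
\end{equation}
By Stokes' theorem the integral of the left side over $\{|z|<r\}$ is
$\pi I_V(r)$. Differentiating in $r$ and substituting
$z\nabla V=AV+\bar zV_{\bar z}$ gives \eqref{EqI}. Next, integrate
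$\partial_z(z\|V\|_z^2)$ over the same disc. By \eqref{EqLeib} and the
Cauchy-Schwarz inequality,
\[\int_{|z|<r}\|V\|_z^2\leq2\pi r^2H_V(r)
+2r^2\int_{|z|<r}\big(\|\nabla V\|_z^2+\|V_{\bar z}\|_z^2\big).\]
Since $r_0$ is small, this and \eqref{EqCurv} give \eqref{EqNoPole}.
\end{proof}

We now attach discs to $bD$ following Bishop \cite{Bi}. Let $0<r\leq r_0$ and let
$\mathcal C$ be the conjugation operator on the circle. Since $\tau$ is small,
$t\mapsto-\mathcal C[\psi(re^{i\theta},t(\theta))]$ is a contraction of the ball of
radius $r$ in $C^{1,1/2}$. Its fixed point $t$ gives a holomorphic function
$\gamma_r$ on $\{|z|<r\}$, of class $C^1$ on the closure, with
\[\gamma_r(re^{i\theta})=t(\theta)+i\psi(re^{i\theta},t(\theta)),\qquad
\Re\gamma_r(0)=0,\qquad|\gamma_r|\leq Cr,\qquad|\gamma_r'|\leq C.\]
For $0<y\leq1/4$ the graph of $\gamma_r+iy$ lies in $\mathbb B_1$ and has its
boundary in $D$, and for $y=1/4$ it lies in $D$. By the continuity principle all
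these graphs lie in $D$. In particular $\gamma_r(0)=i\ep(r)$ with
$0\leq\ep(r)\leq Cr$.

\begin{lemma}\label{LemDisc}
Suppose that $\ep=\ep(r)>0$, and put
\[\sigma=w-\gamma_r(z),\qquad h=\Big(\frac{\sigma+i\ep}{\sigma-i\ep}\Big)^2.\]
\begin{itemize}
\item[i.] $|h|\leq C\min\{1,(|z|^2+|w|^2)/\ep^2\}$ for $|z|\leq r$ and
$w\notin D_z$.
\item[ii.] $\|hV\|_{(r)}\geq c\|V\|_{(r)}$ for every regular $V$.
\item[iii.] There is a real $g\in C^1(\Sigma_r)$ with bounded support such that
$|g|\leq C$ and $|\Im(\bar hTh)-Tg|\leq Cr$ on $\Sigma_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\rho(z,\gamma_r(z))\leq0$ and $|\psi_t|\leq\tau$, the disc
$|\sigma-i\ep|<\ep/2$ lies in $D_z$. Off this disc
$|\sigma-i\ep|\geq(|\sigma|+\ep)/5$, so $h$, as a function of $\sigma$, satisfies
\begin{equation}\label{Eqh}
|h|\leq C,\qquad|h'|\leq\frac{C\ep}{(|\sigma|+\ep)^2},\qquad
|h''|\leq\frac{C\ep}{(|\sigma|+\ep)^3}.
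\end{equation}
Also $|\sigma+i\ep|\leq|w|+C|z|$, and i.\ follows.

If $|z|=r$, then $\rho(z,\gamma_r(z))=0$, so the disc $|\sigma+i\ep|\leq\ep/2$ lies
outside $\overline{D_z}$. By subharmonicity the integral of $|V|^2$ over
$|\sigma+i\ep|<\ep/4$ is at most its integral over $\ep/4<|\sigma+i\ep|<\ep/2$. As
$|h|\geq1/81$ for $|\sigma+i\ep|\geq\ep/4$, we get ii.

On $\Sigma_r\cap\{|w|\leq1/2\}$ use the coordinates $\theta$, $x=\Re\sigma$, and
$y=\rho\geq0$. Then $T=\partial_\theta+(Tx)\partial_x$ and
\[\sigma=x+i\big(\psi(re^{i\theta},t(\theta)+x)-\psi(re^{i\theta},t(\theta))-y\big).\]
For $|x|\leq1$ and $y\geq0$ we have $|\sigma|\geq|x|$, $|\sigma_x|\leq2$,
$|\sigma_\theta|\leq Cr|x|$, and $|\sigma_{x\theta}|\leq Cr$. By \eqref{Eqh},
\[|h_\theta|\leq Cr,\qquad|h_x|\leq\frac{C\ep}{(|x|+\ep)^2},\qquad
|h_{x\theta}|\leq\frac{Cr\ep}{(|x|+\ep)^2}.\]
So $g_0(\theta,x,y)=\int_0^x\Im(\bar hh_x)(\theta,x',y)\,dx'$ satisfies
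$|g_0|\leq C$ and $|\partial_\theta g_0|\leq Cr$, and
\[|\Im(\bar hTh)-Tg_0|=|\Im(\bar hh_\theta)-\partial_\theta g_0|\leq Cr.\]
Let $g=\beta(w)g_0$, where $\beta$ is a fixed cutoff supported in $|w|<1/2$ and
equal to $1$ on $|w|\leq1/4$. Then $|T\beta|\leq Cr$, and
$|Th|=r|h'||a-\gamma_r'|\leq Cr$ for $|w|\geq1/4$. This proves iii.
\end{proof}

The next lemma transfers the reproducing kernel to the exterior of $D$.

\begin{lemma}\label{LemDual}
Let $q=(0,i\delta)$ with $\delta$ small, and let $2\sqrt\delta\leq s\leq1/4$. Put
$\mu=\min\{1,(|z|^2+|w|^2)/\sqrt\delta\}$. There is a function $V$, regular over
$\{|z|\leq1/4\}$, such that
\begin{gather}
\int_{|z|<1/4}\big(|z|^2\|V\|_z^2+\|\mu V_{\bar z}\|_z^2\big)dA(z)\leq C,
\label{EqUpper}\\
\frac{K_{D(s)}(q)}{K_D(q)}\leq C+\frac C{s^2}\int_{s/2<|z|<s}\|V\|_z^2\,dA(z).
\label{EqLower}
\end{gather}
\end{lemma}

\begin{proof}
The bidisc $\Delta=\{|z|<\sqrt\delta,\ |w-i\delta|<\delta/2\}$ lies in $D$. The
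function
\[f=K_D(q)^{-1/2}\frac{\mathbf 1_\Delta}{\operatorname{vol}\Delta}-\overline{k_q}\]
satisfies $\int_DfF=0$ for all $F\in A^2(D)$. With $m=|z|^2+\delta$, inequality
\eqref{EqOT} gives $\int_Dm|f|^2\leq C$. Suppose that $v$ and $\dbar v$ are in
$L^2(D)$. By (H) with $\Phi=\log m$ there is $F\in A^2(D)$ with
$\int|v-F|^2/m\leq C\int|\dbar v|^2/m$. Hence
$|\int fv|^2\leq C\int|\dbar v|^2/m$. By the Hahn-Banach theorem there are
$\alpha_1,\alpha_2$ with $\int_Dm(|\alpha_1|^2+|\alpha_2|^2)\leq C$ and
\begin{equation}\label{EqAlpha}
\int_Dfv=\int_D(\alpha_1v_{\bar z}+\alpha_2v_{\bar w})\qquad\text{for all such }v.
\end{equation}

Let $Su(w)=-\frac1\pi\,\mathrm{p.v.}\!\int u(w')(w'-w)^{-2}dA(w')$ be the Beurling
transform in $w$. It is an isometry of $L^2(\C)$, it is symmetric for the bilinear
pairing, and $S\partial_{\bar w}=\partial_w$. Extend $\alpha_1$ and $f$ by zero and
put $V=S\alpha_1$ outside $\overline D$. Then $V$ is holomorphic in $w$, it is
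$O(|w|^{-2})$, and $\int m\|V\|_z^2\leq C$. Testing \eqref{EqAlpha} with
$v(z,w')=\beta(z)(w'-w)^{-2}$, where $\beta$ is a test function on
$\{z:(z,w)\notin\overline D\}$, shows that $V_{\bar z}=-Sf$ outside $\overline D$.

The contribution of $\overline{k_q}$ to $Sf$ has $L^2$ norm at most $1$. By the
mean value property and \eqref{EqOT}, the other contribution vanishes for
$|z|\geq\sqrt\delta$ and is at most $C(\delta+|w|)^{-2}$ for $|z|<\sqrt\delta$. For
such $z$,
\[\int_\C\frac{\mu^2\,dA(w)}{(\delta+|w|)^4}\leq\frac1\delta\int_{|w|<1}
\frac{(\delta+|w|^2)^2}{(\delta+|w|)^4}dA(w)+C\leq\frac C\delta.\]
This proves \eqref{EqUpper}.

Next we claim that, for almost every $z$ with $|z|\leq1/4$ and all
$F\in A^2(D_z)$,
\begin{equation}\label{EqBers}
\Big|\int_{D_z}\alpha_1F\,dA\Big|\leq C\|V\|_z\|F\|_{L^2(D_z)}.
\end{equation}
This is a form of the duality of Bers \cite{Ber}. Since the slices are simply
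connected and uniformly Lipschitz, the primitive of $F$ with mean zero extends to a
compactly supported $F_1\in W^{1,2}(\C)$ of norm at most $C\|F\|$. The function
$u=\partial_{\bar w}F_1$ vanishes on $D_z$, and $F=Su$ there. So
$\int\alpha_1F=\int Vu$, which gives \eqref{EqBers}.

Now let $F\in A^2(D(s))$ have norm $1$. Take a cutoff $0\leq\beta(z)\leq1$ supported
in $|z|<s$, equal to $1$ on $|z|\leq s/2$, with $|d\beta|\leq C/s$. Then
\eqref{EqAlpha} with $v=\beta F$ and \eqref{EqBers} give
\[\frac{|F(q)|}{\sqrt{K_D(q)}}\leq1+\frac Cs
\Big(\int_{s/2<|z|<s}\|V\|_z^2\,dA(z)\Big)^{1/2},\]
and \eqref{EqLower} follows.

To make $V$ regular, replace it by $V(z,i/2+(1+\nu)(w-i/2))$ with $\nu>0$ small,
and then mollify in $z$. This is possible because the slices are strictly
star-shaped. It changes $V$ and $V_{\bar z}$ arbitrarily little in $L^2$, so
\eqref{EqUpper} and \eqref{EqLower} persist.
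\end{proof}

We prove the proposition with a frequency function, as in the logarithmic convexity
method of Agmon and Nirenberg \cite{AN}.

\begin{proof}[Proof of Proposition \ref{Prop}]
Define $\ell$ by $s/2=r_0e^{-\ell}$. We assume that $\ell\geq3$ and
$\delta^{1/4}\leq r_0e^{-2\ell}$. If $\ep(r)<\delta^{1/4}$ for some
$r\in[s/2,r_0]$, then $\gamma_r+i\delta^{1/4}$ satisfies (b). So suppose that
$\ep(r)\geq\delta^{1/4}$ on $[s/2,r_0]$. Take $V$ from Lemma \ref{LemDual} and write
$H=H_V$, $I=I_V$. For a constant $M\geq1$, to be chosen later, put
\[N=\frac I{H+M},\qquad
\eta=\Big(\frac{\|AV-NV\|_{(r)}^2+MN^2}{H+M}\Big)^{1/2},\qquad
E=r\|V_{\bar z}\|_{(r)}.\]

First we show that
\begin{equation}\label{EqKey}
-N(r)\leq C\big(M^{-1}+r+\eta(r)\big)\qquad\text{for }s/2\leq r\leq r_0.
\end{equation}
We may assume that $N=N(r)<0$. Let $h$ and $g$ be as in Lemma \ref{LemDisc}. Since
$\ep(r)\geq\delta^{1/4}$, we have $|h|\leq C\mu$. Apply \eqref{EqNoPole} to $hV$ at
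radii increasing to $r$. By \eqref{EqUpper} we get
\[I_{hV}(r)\geq-C-Cr^2H.\]
On the other hand, $A(hV)=hAV-i(Th)V$, so
\[I_{hV}(r)=N\|hV\|_{(r)}^2+\Re[\,|h|^2(AV-NV),V]_r+[\Im(\bar hTh)V,V]_r.\]
By Lemma \ref{LemDisc}.iii and \eqref{EqInv}, the last term differs by at most
$CrH$ from $2\Im[gAV,V]_r=2\Im[g(AV-NV),V]_r$. Using Lemma \ref{LemDisc}.ii we
conclude that
\[|N|H\leq C\big(1+rH+\|AV-NV\|_{(r)}\sqrt H\big)\leq C+C(r+\eta)(H+M).\]
The definition of $\eta$ gives $|N|M\leq\eta(H+M)$. Adding the two inequalities
proves \eqref{EqKey}.

Next we show that $\eta$ is small at most scales. Note that
$\eta^2(H+M)=\|AV\|_{(r)}^2-NI$. By \eqref{EqH} and \eqref{EqI},
\[r\frac{dN}{dr}\geq2\eta^2+\frac{4\Re[AV-NV,\bar zV_{\bar z}]_r}{H+M}-Cr^2
\geq\eta^2-4E^2-Cr^2.\]
From now on we use the variable $x=\log(r_0/r)\in[0,2\ell]$ and put $u=\log(H+M)$.
The last inequality and \eqref{EqH} give
\begin{equation}\label{EqODE}
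\eta^2\leq-N'+4E^2+Ce^{-2x},\qquad|u'+2N|\leq4E.
\end{equation}
In this range $r\geq\delta^{1/4}$, so $\mu=1$. Thus \eqref{EqUpper} and Jensen's
inequality yield
\begin{equation}\label{EqApriori}
\int_0^{2\ell}E^2\,dx\leq C,\qquad
\int_x^{x+1}u\leq C+\log M+4x\quad(0\leq x\leq2\ell-1).
\end{equation}
Choose $\beta\geq0$ in $C_0^\infty(0,2\ell)$, equal to $1$ on $[1,\ell]$, with
$|\beta^{(k)}|\leq C$ on $[0,1]$ and $|\beta^{(k)}|\leq C\ell^{-k}$ on
$[\ell,2\ell]$ for $k\leq2$. Since $u\geq0$, \eqref{EqODE} and \eqref{EqApriori}
imply
\[\int_1^\ell\eta^2\leq\int\beta'N+C\leq-\frac12\int\beta'u'+C
=\frac12\int\beta''u+C\leq C_M,\]
where $C_M$ depends only on $M$.

By \eqref{EqKey} and \eqref{EqODE}, $u'\leq C(M^{-1}+e^{-x}+\eta+E)$ on
$[0,\ell]$. By \eqref{EqApriori}, $u\leq C_M$ somewhere in $[1,2]$. Integrating
from there and using the Cauchy-Schwarz inequality, we get
$u\leq C\ell/M+C_M\sqrt\ell$ on $[2,\ell]$. Therefore \eqref{EqLower} gives
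\[K_{D(s)}(q)\leq C\exp\big(C\ell/M+C_M\sqrt\ell\big)K_D(q).\]
Choose $M$ with $C/M\leq\kappa/2$. As $\ell\leq\log(1/s)$, (a) holds for all $s$
below a constant $s_\kappa$.
\end{proof}

Now let $\Om\subset\C^n$ be smooth, bounded, and pseudoconvex, and let
$q_j\to p\in b\Om$. Constants may from here on depend on $\Om$. Let $p_j$ be the
boundary point nearest to $q_j$, let $\nu_j$ be the outer unit normal at $p_j$, and
let $e_j$ be any unit complex tangent vector there. For a fixed small $\lambda>0$ put
\[\Lambda_j(z,w)=p_j+\lambda(ze_j+iw\nu_j),\qquad G_j=\Lambda_j^{-1}(\Om),\qquad
\delta_j=d(q_j)/\lambda,\qquad q_j'=(0,i\delta_j).\]
Then $\Lambda_j(q_j')=q_j$. If $\lambda$ is below a constant depending only on
$\Om$, then $G_j\cap\mathbb B_3$ is given by $\Im w>\psi_j(z,\Re w)$ with $\psi_j$
admissible. Let $D^j\subset G_j$ be the corresponding model domain and $k^j$ its
normalized kernel at $q_j'$. Take a cutoff $0\leq\beta\leq1$ supported in
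$\mathbb B_1$ and equal to $1$ on $\mathbb B_{1/2}$. Solve
$\dbar v=k^j\dbar\beta$ on $G_j$ by (H) with $\Phi=4\log|\cdot-\,q_j'|$. Then
$v(q_j')=0$, and the function $\beta k^j-v\in A^2(G_j)$ shows that
\begin{equation}\label{EqLoc}
K_{G_j}(q_j')\leq K_{D^j}(q_j')\leq
\big(1+C_\lambda\|k^j\|_{L^2(D^j\setminus\mathbb B_{1/2})}\big)^2K_{G_j}(q_j').
\end{equation}

We record two elementary facts about discs. First, suppose that alternative (b)
holds for a fixed $s$ and infinitely many $D^j$. Along a subsequence the discs
$\Lambda_j(z,\gamma_j(z))$ converge to a disc
\begin{equation}\label{EqLimitDisc}
z\mapsto p+\lambda(ze+i\gamma(z)\nu),\qquad|z|<s/2,\quad\gamma(0)=0,
\end{equation}
where $e=\lim e_j$ and $\nu=\lim\nu_j$. Smooth bounded pseudoconvex domains are taut
\cite{KR}, so this disc lies in $b\Om$.

Second, take unitary coordinates $(z',w)\in\C^{n-1}\times\C$ centered at $p$ in
which $\Om$ is locally $\{\rho<0\}$, where $\rho=\psi(z',\Re w)-\Im w$ and
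$d\psi(0)=0$. For small $z'$ let $\Gamma(z')=w(1)$, where
\[\frac{dw}{dt}=-\sum_lz_l'\,\frac{\rho_{z_l}}{\rho_w}(tz',w(t)),\qquad w(0)=0.\]
The function $\Gamma$ is smooth near $0$. A holomorphic disc $f$ in $b\Om$ satisfies
$\partial\rho(f')=0$. So, by uniqueness for this equation, if $f$ has the form
$f(\zeta)=(\zeta^me,f_2(\zeta))$ with $f_2(0)=0$, then
$f_2(\zeta)=\Gamma(\zeta^me)$ wherever both sides are defined.

\begin{proof}[Proof of Theorem \ref{ThmKernel}]
Suppose that $d(q_j)^2K_\Om(q_j)$ is bounded. Fix a unit complex tangent vector $e$
at $p$ and choose $e_j\to e$. Repeated use of (OT) gives
$K_{G_j}(q_j')\leq C_\lambda K_\Om(q_j)$. By \eqref{EqLoc} and \eqref{EqOT},
\[K_{D^j(s)}(q_j')\geq c_1s^{-2}K_{D^j}(q_j'),\]
with $c_1>0$ independent of $e$, $s$, and $j$. Apply Proposition \ref{Prop} with
$\kappa=1$ and a fixed $s<\min\{s_1,c_1\}$. Alternative (a) fails, so $b\Om$
contains a disc \eqref{EqLimitDisc}. Since $s$ does not depend on $e$, there is a
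ball about $0$ in $\C^{n-1}$ on which $\Gamma$ is smooth, is holomorphic on each
complex line through $0$, and has its graph in $b\Om$. By Forelli's theorem
\cite{Fo}, a smooth function on a ball that is holomorphic on each line through the
center is holomorphic. The graph of $\Gamma$ is the required hypersurface.

Conversely, a complex hypersurface in $b\Om$ through $p$ is locally a holomorphic
graph $w=\gamma(z')$ with $d\gamma(0)=0$. The volume preserving map
$(z',\sigma)\mapsto(z',\gamma(z')+\sigma)$ sends
$\{|z'|<c,\ |\sigma-i\delta|<\delta/2\}$ into $\Om$ for small $\delta$. At
$q=(0,i\delta)$ the Cauchy estimates give
\begin{equation}\label{EqCauchy}
|F(q)|+|F_{z_1}(q)|\leq C\delta^{-1}\|F\|,\qquad F\in A^2(\Om).
\end{equation}
In particular $d(q)^2K_\Om(q)\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Assume i.\ and let $q_j\to p$. Given $U$, take $\lambda$ so small that
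$\Lambda_j(D^j)\subset U$ for large $j$. Fix $\kappa>0$, $0<r<1$, and
$0<s<\min\{r,s_\kappa\}$. There is no disc \eqref{EqLimitDisc} in $b\Om$, so
alternative (a) holds for large $j$. We now use (B) as Berndtsson and Lempert do in
\cite{BL}. Applied to $\{(\zeta,z,w)\in\C\times D^j:|ze^{-\zeta}|<1\}$, it shows
that $\log K_{D^j(r)}(q_j')$ is a convex function of $\log r$. Since $D^j(2)=D^j$,
\[0\leq\log\frac{K_{D^j(r)}(q_j')}{K_{D^j}(q_j')}
\leq\frac{\log(2/r)}{\log(2/s)}\,\kappa\log\frac1s\leq\kappa\log\frac2r\]
for large $j$. As $\kappa$ is arbitrary, the quotient of kernels tends to $1$. The
extremal property of the Bergman kernel gives
\begin{equation}\label{EqMass}
\int_{D^j(r)}|k^j|^2\geq\frac{K_{D^j}(q_j')}{K_{D^j(r)}(q_j')}.
\end{equation}
Since $r$ is arbitrary, $\int|z|^2|k^j|^2\to0$.

On $D^j$ we have $\Im w\geq-(|z|^2+|w|^2)/2$ and $1/2\leq|w+i|\leq3$. Hence
\[\Re\frac w{w+i}=\frac{|w|^2+\Im w}{|w+i|^2}\geq\frac{|w|^2}{18}-2|z|^2.\]
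The integral of the left side against $|k^j|^2$ is its value at $q_j'$, which tends
to $0$. So $\int|w|^2|k^j|^2\to0$ as well, and \eqref{EqLoc} gives
$K_{D^j}(q_j')/K_{G_j}(q_j')\to1$. Since
$\Lambda_j(D^j)\subset\Om\cap U\subset\Om=\Lambda_j(G_j)$, this proves ii.

If ii.\ holds, then $\int_{\Om\cap U}|k_q|^2\to1$ for every $U$, as in
\eqref{EqMass}, and iii.\ follows. If iii.\ holds, then
$\int|x-q|^2|k_q(x)|^2dV(x)\to0$. For $|X|=1$ the test function
$F(x)=\langle x-q,X\rangle k_q(x)$ gives
\[B_\Om(q;X)\geq\Big(\int_\Om|x-q|^2|k_q(x)|^2dV(x)\Big)^{-1/2},\]
and iv.\ follows. These two implications hold in every dimension. By Theorem
\ref{ThmKernel}, i.\ implies v.

Finally, suppose that i.\ fails for a disc $f=(f_1,f_2)$, written in the coordinates
$(z',w)$. Since $\partial\rho(f')=0$, the function $f_1$ is nonconstant, and after a
local change of parameter $f_1=\zeta^m$. Then $f_2(\zeta)=\Gamma(\zeta^m)$. So near
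$0$ the function $\Gamma$ is holomorphic and its graph lies in $b\Om$. Now
\eqref{EqCauchy} and $K_\Om\geq c\,d^{-2}$ show that iv.\ and v.\ both fail along
the normal at $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The first statement follows from i.\ $\Rightarrow$ iii. For the converse we use the
density argument of \cite{CS13}. No disc passes through a strongly pseudoconvex
point, so a continuous extension of $\widetilde\phi$ equals $\phi$ at all such
points, and hence on $b\Om$. Thus iii., and with it i., holds at every boundary
point.
\end{proof}

The last construction combines Sibony's Hartogs domains \cite{Si} with nested
polynomial tubes in the manner of Wermer \cite{We}.

\begin{proof}[Proof of Theorem \ref{ThmExample}]
Let $m=n-2$ and use coordinates $(z,w)\in\C^2\times\C^m$. Let $(a_j)_{j\geq1}$ be a
dense sequence in $\C\setminus\{0\}$. Choose $0<r_j<\min\{|a_j|/8,100^{-j}\}$ with
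\begin{equation}\label{EqThin}
\sum_j|a_j|^{-2}\Big(\log\frac{|a_j|}{4r_j}\Big)^{-1/2}<\infty.
\end{equation}
Put $P_0=z_2$ and $P_j=3(z_1-a_j)P_{j-1}/r_j-2$. Then $P_j$ is affine in $z_2$, with
slope $J_j(z_1)=\prod_{k\leq j}3(z_1-a_k)/r_k$. Let $\chi_1\geq0$ be a smooth convex
function vanishing exactly on $(-\infty,3]$, and put
\[\Phi(z)=\sum_{j\geq0}c_j\chi_1(|z|^2+|P_j(z)|^2),\qquad c_0=1.\]
We choose $c_j>0$ and $0<\delta_j<2^{-j}$ inductively for $j\geq1$. First $c_j$ is
taken so small that the $C^j$ norm of the $j$th term on $\{|z|\leq j+2\}$ is less
than $2^{-j}\min\{1,\delta_1,\dots,\delta_{j-1}\}$. Then $\delta_j$ is taken small
in terms of $c_j$, as specified below. The function $\Phi$ is a smooth
plurisubharmonic exhaustion of $\C^2$, strictly plurisubharmonic where it is
positive. Pick $R\in[1,2]$ such that $R^2$ is a regular value of $\Phi$. Then
\[\Om=\{\Phi(z)+|w|^2<R^2\}\]
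is a smooth bounded pseudoconvex open set.

On an analytic disc in $b\Om$ the subharmonic functions $\Phi$ and $|w|^2$ have
constant sum. Hence $w$ is constant and, the disc being nonconstant, $\Phi=0$ on it.
So $|P_j|\leq\sqrt3$ on the disc for all $j$. The recursion then gives
$3|z_1-a_j|/r_j\geq(2-\sqrt3)/\sqrt3>1/7$. In particular $z_1$ omits a dense set and
is constant. Moreover $|J_j(z_1)|\geq(100/7)^j$ for the infinitely many $j$ with
$|z_1-a_j|\geq1$. So $z_2$ is constant as well, a contradiction.

Let $A_j$ be the unit disc with the discs $|z_1-a_k|\leq r_k$, $k\leq j$, removed.
We claim that
\begin{equation}\label{EqDeriv}
|G'(0)|\leq C\|G\|_{L^2(A_j)},\qquad G\in A^2(A_j),
\end{equation}
with $C$ independent of $j$. Let $\beta=\beta_0\beta_1\cdots\beta_j$, where
$\beta_0$ is a fixed cutoff in $\mathbb D$ equal to $1$ near $0$. For $k\geq1$, the
function $\beta_k$ is $0$ for $|z_1-a_k|\leq2r_k$, is $1$ for
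$|z_1-a_k|\geq|a_k|/2$, and is affine in $\log|z_1-a_k|$ in between. Then
$G'(0)=-\frac1\pi\int G\beta_{\bar z_1}z_1^{-2}dA$, and the $L^2$ norm of
$\beta_{\bar z_1}z_1^{-2}$ is bounded uniformly in $j$ by \eqref{EqThin}. This proves
the claim.

Let $Z_j=\{z:z_1\in A_j,\ |P_j(z)|<1\}$. By the recursion $|P_k|<1$ on $Z_j$ for
$0\leq k\leq j$. So the terms of $\Phi$ with index at most $j$ vanish on $Z_j$, and
$\Phi\leq\delta_j/2$ there. It follows that $Z_j\times W_j\subset\Om$, where
\[W_j=\{|w_1-R+\delta_j|<\delta_j/4,\ |w_2|^2+\dots+|w_m|^2<\delta_j/4\}.\]
Let $w^j=(R-\delta_j,0,\dots,0)$ and define $\zeta_j$ by
$P_j(z_1,\zeta_j(z_1))=0$. Put $q_j=(0,\zeta_j(0),w^j)$ and
$X_j=(1,\zeta_j'(0),0)$. The map $z\mapsto(z_1,P_j)$ is a biholomorphism from $Z_j$
onto $A_j\times\mathbb D$ with Jacobian $J_j$. Suppose that $F\in A^2(\Om)$,
$\|F\|\leq1$, and $F(q_j)=0$. By the mean value inequality,
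$G(z_1)=F(z_1,\zeta_j(z_1),w^j)/J_j(z_1)$ satisfies
$\|G\|_{L^2(A_j)}^2\leq C\delta_j^{-m-1}$. Thus \eqref{EqDeriv} gives
\[|X_jF(q_j)|^2\leq C|J_j(0)|^2\delta_j^{-m-1}.\]

To bound $K_\Om(q_j)$ from below, use the coordinate $u=P_j(0,z_2)$ on
$\Om\cap\{z_1=0\}$. This slice is contained in
$\{c_j\chi_1(|u|^2)+|w|^2<R^2\}$. Let $F_0=(R+\delta_j-w_1)^{-m-1}$. In the
coordinates $(u,w)$, the integral of $|F_0|^2$ over the part $|u|\leq2$ is at most
$C\delta_j^{-m-1}$. On the part $|u|>2$ we have $|w|^2<R^2-c_j\chi_1(4)$, so the
integral there is bounded by a constant depending only on $c_j$, uniformly for
$R\in[1,2]$. We choose $\delta_j$ so that this constant is at most
$\delta_j^{-m-1}$. Then $\|F_0\|^2\leq C|J_j(0)|^{-2}\delta_j^{-m-1}$ on the slice,
and (OT) gives
\[K_\Om(q_j)\geq c|J_j(0)|^2\delta_j^{-m-1}.\]

Therefore $B_\Om(q_j;X_j)\leq C$, while $|X_j|\geq1$ and $d(q_j)\to0$. Replace
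$\Om$ by one of its finitely many components that contains infinitely many $q_j$.
At a limit point of these $q_j$ statement iv.\ fails, and hence so do ii.\ and iii.
\end{proof}

\end{document}
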